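\documentclass[12pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}
\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{\texttt{arXiv:#1}}}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}[defn]{Example}
\newtheorem{rem}[defn]{Remark}

\theoremstyle{plain}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{conj}[defn]{Conjecture}

\numberwithin{equation}{section}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Harm}{Harm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}

\title{On chain-free families of even diameter\\ in the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A conjecture of Frankl asserts that if $n>2s$, then a family of subsets of an $n$-set with diameter at most $2s$ and no chain of $\ell+1$ sets has at most $\binom{n}{s}+\dots+\binom{n}{s-\ell+1}$ members.
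We prove this for all $n>2s$ and all $\ell\geq 2$, provided that the sizes of the members lie between $s-1$ and $n-s$.
The result is sharp for $\ell=2$.
The proof assembles the irreducible modules of the \emph{Terwilliger algebra} of the hypercube into a single polynomial matrix.
The diameter bounds the degrees of its principal minors, while the multiplicities of the modules force these minors to have many zeros.
We do not settle the conjecture for families with members of other sizes.

\bigskip\noindent\textbf{Keywords:} Sperner family; diameter theorem; Terwilliger algebra
\end{abstract}

\section{Introduction}

The subsets of a finite set carry a partial order and a metric, and each structure has its own classical extremal theorem.
For the order, Sperner \cite{Sperner} and Erd\H{o}s \cite{Erdos} found the largest families without long chains.
For the metric, Kleitman \cite{Kleitman} found the largest families of a given diameter.
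Much less is known when the two restrictions are imposed together.
One reason is that the compressions which prove Kleitman's theorem turn any family into a downset, and thereby create long chains.
In this paper we approach the combined problem algebraically.

Throughout, $X$ denotes the set of all subsets of $\{1,2,\dots,n\}$, regarded as the vertex set of the hypercube $H(n,2)$ with base vertex $\emptyset$.
Its \emph{shells} are the sets $X_k=\{A\in X\,|\,|A|=k\}$ $(k=0,1,\dots,n)$.
We put $\binom{n}{i}=0$ for $i<0$.

\begin{defn}
A family $\F\subseteq X$ is \emph{$\ell$-Sperner} if it contains no chain $A_0\subsetneq A_1\subsetneq\dots\subsetneq A_{\ell}$.
The \emph{diameter} of $\F$ is the maximum of $|A\setminus B|+|B\setminus A|$ over $A,B\in\F$.
\end{defn}

\begin{thm}[{\cite{Kleitman}}]\label{Kleitman}
If $n>2s$ and $\F\subseteq X$ has diameter at most $2s$, then $|\F|\leq\binom{n}{s}+\binom{n}{s-1}+\dots+\binom{n}{0}$.
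\end{thm}

\noindent
Equality holds for the ball $X_0\cup X_1\cup\dots\cup X_s$.
Frankl predicted that the outermost $\ell$ shells of this ball are optimal among $\ell$-Sperner families.

\begin{conj}[{\cite{Frankl}}]\label{Frankl}
If $n>2s$ and $\F\subseteq X$ is an $\ell$-Sperner family of diameter at most $2s$, then
\begin{equation}\label{bound}
	|\F|\leq\binom{n}{s}+\binom{n}{s-1}+\dots+\binom{n}{s-\ell+1}.
\end{equation}
\end{conj}

\noindent
The same bound was proposed for diameter $2s+1$, but Wagner \cite{Wagner} showed that it can fail there when $\ell\geq 2$; cf.~Example \ref{odd}.
The case $\ell=1$ was also asked by \v{S}ileikis \cite[Section 11.2]{IML}.

For $\ell>s$, Conjecture \ref{Frankl} is contained in Theorem \ref{Kleitman}, and Frankl \cite{Frankl} proved it for $\ell=1$ when $n$ is at least quadratic in $s$.
The other published results that we know of, and that are valid for all $n>2s$, replace the condition on the diameter by a stronger one.
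Suppose that $|A\cup B|\leq 2s$ for all $A,B\in\F$.
Then \eqref{bound} is due to Milner \cite{Milner} for $\ell=1$, and Li and Wu \cite{LW} recently proved it for every $\ell$.
Their argument passes to the downset generated by $\F$, a step which preserves the bound on unions but not the diameter.
Suppose instead that $|A\setminus B|\leq s$ for all $A,B\in\F$.
Then Ge, Xu, and Zhao \cite{GXZ} obtained \eqref{bound} for $\ell=1$, using homogeneous polynomials.

Our main result keeps the original condition on pairs, and restricts only the sizes of the individual members.

\begin{thm}\label{main}
Let $s\geq 1$, $n>2s$, and $\ell\geq 2$.
Let $\F$ be an $\ell$-Sperner family of diameter at most $2s$ which is contained in $X_{s-1}\cup X_s\cup\dots\cup X_{n-s}$.
Then \eqref{bound} holds.
\end{thm}

\noindent
By taking complements, the same is true for families in $X_s\cup\dots\cup X_{n-s+1}$.
For $\ell=2$ the bound is attained by $X_{s-1}\cup X_s$.
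We stress that Theorem \ref{main} falls short of the full conjecture.
In particular, the conjectured extremal family does not satisfy our assumption on the sizes when $\ell\geq 3$ and $s\geq 2$.

An algebraic proof of Theorem \ref{Kleitman} was given by Huang, Klurman, and Pohoata \cite{HKP}, who computed the inertia of a matrix in the Bose--Mesner algebra of $H(n,2)$.
That algebra is invariant under translations, so it cannot detect inclusion.
We work in the larger \emph{Terwilliger algebra} \cite{Terwilliger}, and count zeros of determinants in place of eigenvalues.
In Section \ref{sec: matrix}, we introduce a matrix of Hahn polynomials and relate it to distances and to inclusion.
In Section \ref{sec: bound}, we use it to filter the space of functions on $\F$ in $\ell$ steps, one for each term of \eqref{bound}.
Appendix \ref{sec: addition} contains a direct proof of the addition formula that we need.

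\section{A polynomial matrix}\label{sec: matrix}

We identify $\R^{X_k}$ with the space of functions in $\R^X$ supported on $X_k$, and write $c_k$ for the component of $c\in\R^X$ in $\R^{X_k}$.
The standard inner product is denoted by $\langle\,,\rangle$.
We use the falling factorials $[a]_i=a(a-1)\cdots(a-i+1)$.

The Terwilliger algebra $T$ of $H(n,2)$ is generated by the adjacency matrix and the projections $c\mapsto c_k$.
Its irreducible modules are described by harmonic functions.
For $0\leq j\leq n/2$, let $\Harm_j$ be the space of those $f\in\R^{X_j}$ such that $\sum_{S\supseteq R}f(S)=0$ for every $R\in X_{j-1}$, where $X_{-1}=\emptyset$.
For $f\in\Harm_j$, define $\tilde{f}\in\R^X$ by
\begin{equation*}
	\tilde{f}(A)=\sum_{S\in X_j,\ S\subseteq A}f(S)\qquad(A\in X).
\end{equation*}
If $f\neq 0$, then the components of $\tilde{f}$ span a thin irreducible $T$-module with endpoint $j$.
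We shall use only the following standard facts.

\begin{lem}[{\cite{Delsarte,Go}}]\label{modules}
The following hold:
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item[(i)] $\dim\Harm_j=\binom{n}{j}-\binom{n}{j-1}=:m_j$\, $(0\leq j\leq n/2)$.
\item[(ii)] The space $\R^{X_k}$ is spanned by the restrictions to $X_k$ of the functions $\tilde{f}$, where $f\in\Harm_j$ and $0\leq j\leq\min\{k,n-k\}$.
\end{enumerate}
\end{lem}

\noindent
Note that $m_0+m_1+\dots+m_e=\binom{n}{e}$.
Define a matrix $H_j$ by
\begin{equation*}
	H_j(A,B)=\sum_f\tilde{f}(A)\tilde{f}(B)\qquad(A,B\in X),
\end{equation*}
where $f$ runs over an orthonormal basis of $\Harm_j$.
It is symmetric and has rank at most $m_j$.

Let $\lambda$ be an indeterminate.
For $i\geq 0$, put $\lambda_i=i(n+1-i)$ and $\pi_i(\lambda)=\prod_{r=0}^{i-1}(\lambda-\lambda_r)$.
We have
\begin{equation}\label{difference}
	\lambda_i-\lambda_j=(i-j)(n+1-i-j),
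\end{equation}
so that the $\lambda_j$ with $j\leq n/2$ are distinct.
For $A\in X_a$ and $B\in X_b$, define
\begin{equation}\label{Gamma}
	\Gamma(A,B)=\sum_{i=0}^{x}(-1)^i\binom{x}{i}\frac{\pi_i(\lambda)}{[a]_i\,[n-b]_i}\in\R[\lambda],\qquad\text{where}\ x=|A\setminus B|.
\end{equation}
The denominators are nonzero because $x\leq\min\{a,n-b\}$.
We regard $H_j$ and $\Gamma$ as bilinear forms on $\R^X$.
If $\Phi$ is any bilinear form with values in $\R[\lambda]$, then $\Phi_j$ denotes the real form obtained by setting $\lambda=\lambda_j$.

The numbers $\Gamma_j(A,B)$ are values of Hahn polynomials, and the next lemma is a form of their addition formula.
See Appendix \ref{sec: addition} for a proof in our normalization.

\begin{lem}[{cf.~\cite{Delsarte,Dunkl}}]\label{addition}
For $0\leq j\leq n/2$, there is a nonzero constant $\kappa_j$ such that
\begin{equation*}
	H_j(A,B)=\kappa_j\,[a]_j\,[n-b]_j\,\Gamma_j(A,B)\qquad(A\in X_a,\ B\in X_b,\ 0\leq a,b\leq n).
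\end{equation*}
\end{lem}

Put $\Delta_k=\prod_{i=1}^k(1-\lambda/\lambda_i)$ for $k=0,1,\dots,n$.

\begin{lem}\label{properties}
Let $A\in X_a$ and $B\in X_b$, and let $0\leq j\leq n/2$.
Then the following hold:
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item[(i)] If $|A\setminus B|+|B\setminus A|\leq 2s$, then $\deg\Gamma(A,B)\leq s+(a-b)/2$.
\item[(ii)] $\Gamma(A,B)\Delta_b=\Gamma(B,A)\Delta_a$.
\item[(iii)] The submatrix of $\Gamma_j$ with rows in $X_j\cup\dots\cup X_n$ and columns in $X_0\cup\dots\cup X_{n-j}$ has rank at most $m_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $x=|A\setminus B|$, so that $|B\setminus A|=x-a+b$.
Since $\deg\Gamma(A,B)=x$, we obtain (i).
Part (iii) follows from Lemma \ref{addition}, as the factors $[a]_j$ and $[n-b]_j$ do not vanish on these rows and columns.

For (ii), we may assume that $a\geq b$.
We have to show that
\begin{equation}\label{symmetry}
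	\Gamma(A,B)=\Gamma(B,A)\prod_{i=b+1}^a\left(1-\frac{\lambda}{\lambda_i}\right).
\end{equation}
Keep $A$ and $B$ fixed and enlarge the ground set.
The coefficients of both sides are rational functions of $n$, whose denominators do not vanish at any integer $n\geq|A\cup B|$.
Hence it suffices to prove \eqref{symmetry} when $n\geq 2a$.
In this case, for $j=0,1,\dots,a$, Lemma \ref{addition} and the symmetry of $H_j$ give
\begin{equation*}
	\Gamma_j(A,B)=\Gamma_j(B,A)\,\frac{[b]_j\,[n-a]_j}{[a]_j\,[n-b]_j}
	=\Gamma_j(B,A)\prod_{i=b+1}^a\frac{(i-j)(n+1-i-j)}{i(n+1-i)}.
\end{equation*}
By \eqref{difference}, the two sides of \eqref{symmetry} therefore agree at the $a+1$ distinct points $\lambda_0,\dots,\lambda_a$.
Both have degree $x\leq a$, so they are equal.
\end{proof}

The next lemma shows how $\Gamma$ detects inclusion.
It is the only place where positivity is used.

\begin{lem}\label{inclusion}
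Let $c\in\R^X$ be nonzero, and let $b$ be the least integer with $c_b\neq 0$.
Suppose that $\Gamma_j(c,c_k)=0$ for all $k$ and all $j\leq\min\{b,n-b\}$.
Then every set in $\supp c_b$ is properly contained in a set in $\supp c$.
\end{lem}

\begin{proof}
Define $z\in\R^{X_b}$ by
\begin{equation*}
	z(B)=\sum_{A\supseteq B}\binom{|A|}{b}^{-1}c(A)\qquad(B\in X_b).
\end{equation*}
It is enough to show that $z=0$.
Fix $j\leq\min\{b,n-b\}$ and put $y=\sum_{a\geq b}c_a/[a]_j$.
By Lemma \ref{addition},
\begin{equation*}
	\sum_f\langle y,\tilde{f}\rangle^2=H_j(y,y)=\kappa_j\sum_{k\geq b}\frac{[n-k]_j}{[k]_j}\,\Gamma_j(c,c_k)=0,
\end{equation*}
where $f$ runs over an orthonormal basis of $\Harm_j$.
Thus $\langle y,\tilde{f}\rangle=0$ for every $f\in\Harm_j$.
For $A\in X_a$ with $a\geq b$, we have
\begin{equation*}
	\sum_{B\in X_b,\ B\subseteq A}\tilde{f}(B)=\binom{a-j}{b-j}\tilde{f}(A)=\binom{a}{b}\frac{[b]_j}{[a]_j}\tilde{f}(A).
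\end{equation*}
Hence $\langle z,\tilde{f}\rangle=[b]_j\langle y,\tilde{f}\rangle=0$, and $z=0$ by Lemma \ref{modules}\,(ii).
\end{proof}

\section{Computation of the upper bound}\label{sec: bound}

We would like to compare the degree of the determinant of $\Gamma$ on $\F$ with the number of its zeros.
Since this determinant may vanish identically, we need a version of the comparison which allows for singular matrices.
The following lemma uses the minimal bases of Forney \cite{Forney}, and is a relative of the index sum theorem for matrix polynomials; cf.~\cite{DDM}.

\begin{lem}\label{index}
Let $M$ be an $m\times m$ matrix over $\R[\lambda]$, and let $e$ be an integer.
Suppose that $D_1MD_2$ is symmetric for some invertible diagonal matrices $D_1,D_2$ over $\R(\lambda)$, and that for each $t\geq 1$, every principal minor of $M$ of order $t$ has degree at most $te$.
Let $K=\{c\in\R^m\,|\,c^{\mathsf{T}}M=0\}$.
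Then, for any distinct real numbers $\theta_0,\dots,\theta_e$,
\begin{equation*}
	m-\dim K\leq\sum_{j=0}^e\rank M(\theta_j),
\end{equation*}
where the sum is empty if $e<0$.
\end{lem}

\begin{proof}
Let $\rho$ be the rank of $M$ over $\R(\lambda)$.
We may assume that $\rho\geq 1$.
Let $\Lambda$ be the set of vectors in $\R[\lambda]^m$ which lie in the column space of $M$ over $\R(\lambda)$.
It is a free $\R[\lambda]$-module of rank $\rho$.
Choose a basis $p_1,\dots,p_{\rho}$ whose degrees $d_1,\dots,d_{\rho}$ have the least possible sum $d$, and let $P$ be the matrix with these columns.
Then $M=PN$ for some $\rho\times m$ polynomial matrix $N$ of rank $\rho$.

The space $K$ is the orthogonal complement of the coefficient vectors of $p_1,\dots,p_{\rho}$.
There are $\sum_i(d_i+1)$ of these, and so
\begin{equation}\label{coefficients}
	m-\dim K\leq d+\rho.
\end{equation}
Next, $P(\theta)$ has rank $\rho$ for every $\theta\in\R$.
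Indeed, if $P(\theta)y=0$ with $0\neq y\in\R^{\rho}$, then $Py/(\lambda-\theta)$ belongs to $\Lambda$ but is not an $\R[\lambda]$-linear combination of the $p_i$.
It follows that $\rank N(\theta)=\rank M(\theta)$.

The leading coefficient vectors of the $p_i$ are linearly independent.
For suppose that they satisfy a nontrivial relation with coefficients $y_i$, and choose $k$ with $y_k\neq 0$ and $d_k$ maximal.
Then replacing $p_k$ by $\sum_{i:\,y_i\neq 0}y_i\lambda^{d_k-d_i}p_i$ would decrease $d$.
Hence there is a set $I$ of $\rho$ rows such that the corresponding square submatrix $P_I$ satisfies $\deg\det P_I=d$.

The rows of $M$ indexed by $I$ form a basis of its row space, and the same is true for the symmetric matrix $M'=D_1MD_2$.
By symmetry, the columns of $M'$ indexed by $I$ form a matrix of rank $\rho$.
Each row of this matrix is a linear combination of its rows indexed by $I$.
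Therefore the principal submatrix of $M'$ on $I$ is nonsingular, and so is the principal submatrix $M_{II}$ of $M$.

Now $\det M_{II}=\det P_I\cdot\det N_I$, where $N_I$ consists of the columns of $N$ indexed by $I$.
The polynomial $\det N_I$ vanishes at $\theta_j$ to order at least $\rho-\rank N_I(\theta_j)\geq\rho-\rank M(\theta_j)$.
Since $\det M_{II}$ is nonzero and has degree at most $\rho e$, we find that $e\geq 0$ and
\begin{equation*}
	d+(e+1)\rho-\sum_{j=0}^e\rank M(\theta_j)\leq\rho e.
\end{equation*}
Together with \eqref{coefficients}, this proves the lemma.
\end{proof}

From now on, fix $s\geq 1$ and $n>2s$.
A subspace $U$ of $\R^X$ is \emph{graded} if it is the sum of the spaces $U_k=U\cap\R^{X_k}$.

\begin{defn}\label{type}
Let $U$ be a graded subspace supported on $X_{s-1}\cup\dots\cup X_{n-s}$, let $\Phi$ be a bilinear form on $U$ with values in $\R[\lambda]$, and let $h\geq 0$ be an integer.
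The pair $(U,\Phi)$ is \emph{of type $h$} if the following hold for all $a,b$ and all $u\in U_a$, $v\in U_b$:
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item[(T1)] $\deg\Phi(u,v)\leq s+(a-b)/2$.
\item[(T2)] $\Phi(u,v)\Delta_b=\Phi(v,u)\Delta_a$.
\item[(T3)] If $a\geq b$, then $\Phi(u,v)$ is divisible by $\prod_{i=b+1}^{a+h}(\lambda-\lambda_i)$.
\end{enumerate}
\end{defn}

Given such a pair, let $K=\{c\in U\,|\,\Phi(c,v)=0\ \text{for all}\ v\in U\}$.
This space need not be graded.
We define the \emph{derived space} $U'=\bigoplus_aU'_a$ of $(U,\Phi)$ by taking lowest components:
\begin{equation*}
	U'_a=\{c_a\,|\,c\in K,\ c_k=0\ \text{for all}\ k<a\}.
\end{equation*}
It is a graded subspace of $U$.
The $U'_a$ are isomorphic to the successive quotients of a filtration of $K$, so that $\dim U'=\dim K$.

\begin{prop}\label{step}
Suppose that $(U,\Phi)$ is of type $h$, with derived space $U'$.
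Then the following hold:
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item[(i)] $\dim U-\dim U'\leq\sum_{j=0}^{s-h}\rank\Phi_j$, where the ranks are taken on $U$.
\item[(ii)] If $u\in U'_a$, $v\in U_b$, and $a\geq b$, then $\Phi(u,v)$ is divisible by $\prod_{i=b+1}^{a+h+1}(\lambda-\lambda_i)$.
In particular, $(U',\Phi)$ is of type $h+1$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Put $q_b=\prod_{i=b+1}^{b+h}(\lambda-\lambda_i)$.
We claim that $q_b$ divides $\Phi(u,v)$ for all $u\in U_a$ and $v\in U_b$.
If $a\geq b$, then this is part of (T3).
If $a<b$, then by (T2) and (T3) the polynomial $\Phi(u,v)\prod_{i=a+1}^{b}(\lambda-\lambda_i)$ is divisible by $\prod_{i=a+1}^{b+h}(\lambda-\lambda_i)$, and the claim follows by cancellation.

Take a basis of $U$ which is a union of bases of the $U_k$.
Let $M$ be the polynomial matrix whose entry at the basis vectors $u\in U_a$, $v\in U_b$ is $\Phi(u,v)/q_b$.
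By (T2), it becomes symmetric when its rows are divided by the $\Delta_a$ and its columns are multiplied by the $q_b$.
By (T1), this entry has degree at most $s-h+(a-b)/2$.
The terms $(a-b)/2$ cancel along any permutation, so every principal minor of order $t$ has degree at most $t(s-h)$.

Let $0\leq j\leq s-h$, $s-1\leq b\leq n-s$, and $b+1\leq i\leq b+h$.
Such an $i$ exists only if $h\geq 1$, and then $j<s\leq i$ and $i+j\leq n$.
By \eqref{difference}, we conclude that $q_b(\lambda_j)\neq 0$.
Hence $\rank M(\lambda_j)=\rank\Phi_j$.
Now apply Lemma \ref{index} with $e=s-h$ and $\theta_j=\lambda_j$.

(ii) Choose $c\in K$ with $c_a=u$ and $c_k=0$ for $k<a$.
Then $\Phi(u,v)=-\sum_{k>a}\Phi(c_k,v)$, and by (T3) each term has the required divisor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We construct graded subspaces $\R^{\F}=V^0\supseteq V^1\supseteq\dots\supseteq V^{\ell}$ such that
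\begin{equation}\label{goal}
	\dim V^h-\dim V^{h+1}\leq\binom{n}{s-h}\qquad(h=0,1,\dots,\ell-1),
\end{equation}
and then show that $V^{\ell}=0$.

The first step needs some care, because of the shell $X_{s-1}$.
By Lemma \ref{properties}\,(i) and (ii), the pair $(V^0,\Gamma)$ is of type $0$.
Let $W$ be its derived space, and put
\begin{equation*}
	V^1=W+V^0_{s-1},\qquad\delta=\dim V^0_{s-1}-\dim W_{s-1},
\end{equation*}
so that $\dim V^1=\dim W+\delta$.
For $j\leq s-1$, the form $\Gamma_j$ has rank at most $m_j$ on $V^0$ by Lemma \ref{properties}\,(iii).
By the same lemma, the functionals $\Gamma_s(u,\cdot)$ on $V^0$ with $u\in\bigoplus_{a\geq s}V^0_a$ form a space of dimension at most $m_s$.
By the definition of $W$, this space also contains $\Gamma_s(u,\cdot)$ for every $u\in W_{s-1}$.
Hence $\Gamma_s$ has rank at most $m_s+\delta$ on $V^0$.
Proposition \ref{step}\,(i) now gives
\begin{equation*}
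	\dim V^0-\dim W\leq m_0+m_1+\dots+m_s+\delta=\binom{n}{s}+\delta,
\end{equation*}
which is \eqref{goal} for $h=0$.

For the remaining steps, we modify $\Gamma$ on one block.
Let
\begin{equation*}
	\Phi(A,B)=\begin{cases}
	\Gamma(A,B)-\Gamma_s(A,B)\,\dfrac{\pi_s(\lambda)}{\pi_s(\lambda_s)}, & \text{if}\ A,B\in X_{s-1},\\[2mm]
	\Gamma(A,B), & \text{otherwise}.
	\end{cases}
\end{equation*}
The modified block is symmetric, and its entries have degree at most $s$ and vanish at $\lambda_s$.
Thus $(V^1,\Phi)$ satisfies (T1) and (T2), and it satisfies (T3) with $h=1$ when $a=b=s-1$.
If $a\geq s$, then $V^1_a=W_a$, and (T3) with $h=1$ follows from Proposition \ref{step}\,(ii) applied to $(V^0,\Gamma)$.
Hence $(V^1,\Phi)$ is of type $1$.

For $h\geq 1$, let $V^{h+1}$ be the derived space of $(V^h,\Phi)$.
By Proposition \ref{step}\,(ii) and induction, $(V^h,\Phi)$ is of type $h$.
For $j\leq s-h\leq s-1$ we have $\Phi_j=\Gamma_j$, and this form has rank at most $m_j$ on $V^h$.
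So \eqref{goal} follows from Proposition \ref{step}\,(i).

It remains to show that $V^{\ell}=0$.
For $A\in\F$, let $\eta(A)$ be the largest $t$ for which $\F$ contains a chain $A=A_0\subsetneq A_1\subsetneq\dots\subsetneq A_t$.
Let $\F^h\subseteq\F$ be the union of the supports of the vectors in $V^h$.
By Lemma \ref{inclusion} and the definition of $W$,
\begin{equation}\label{first}
	\eta(A)\geq 1\qquad\text{whenever}\ A\in\F^1\ \text{and}\ |A|\geq s.
\end{equation}
Let $h\geq 1$ and $B\in\F^{h+1}\cap X_b$.
Then $B\in\supp c_b$ for some $c\in V^h$ whose lowest nonzero component is $c_b$, and which satisfies $\Phi(c,c_k)=0$ for all $k$.
We have $\Gamma_j(c,c_k)=\Phi_j(c,c_k)=0$ for all $j\leq b$.
Indeed, if $b\geq s$ then the modified block is not involved, and if $b=s-1$ then $\pi_s(\lambda_j)=0$.
By Lemma \ref{inclusion}, the set $B$ is properly contained in some $A\in\F^h$, and necessarily $|A|\geq s$.
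Starting from \eqref{first}, we conclude by induction that $\eta\geq h$ on $\F^h$ for every $h\geq 2$.
Since $\ell\geq 2$ and $\F$ is $\ell$-Sperner, it follows that $\F^{\ell}=\emptyset$, that is, $V^{\ell}=0$.
Summing \eqref{goal} over $h$ yields \eqref{bound}.
\end{proof}

\begin{rem}
The restriction on the sizes comes from the factor $[a]_j[n-b]_j$ in Lemma \ref{addition}.
When $a<j$, the lemma says nothing about the rows of $\Gamma_j$ indexed by $X_a$, and these rows may increase the rank.
For $a=s-1$ this affects only $\Gamma_s$, and the loss $\delta$ is recovered by carrying all of $V^0_{s-1}$ into the next step.
A member of size $s-2$ may affect both $\Gamma_{s-1}$ and $\Gamma_s$, and we do not know how to recover the second loss.
\end{rem}

\begin{ex}
The family $X_{s-1}\cup X_s$ attains the bound of Theorem \ref{main} for $\ell=2$ and every $n>2s$.
Next, suppose that $2s-1\leq|Z|\leq n-2s$, and let $\F$ be the ball of radius $s$ with center $Z$.
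Then $\F$ satisfies the assumptions of Theorem \ref{main} and attains the bound for every $\ell\geq 2s+1$.
When $s\geq 2$, this family satisfies neither the condition on unions in \cite{LW} nor the condition on differences in \cite{GXZ}.
\end{ex}

\begin{ex}\label{odd}
The diameter $2s$ in Theorem \ref{main} cannot be replaced by $2s+1$; cf.~\cite{Wagner}.
The family $\{A\in X\,|\,|A\setminus\{n\}|=s\}$ is $2$-Sperner, lies in $X_s\cup X_{s+1}$, and has diameter $2s+1$.
It has $2\binom{n-1}{s}$ members, which exceeds $\binom{n}{s}+\binom{n}{s-1}$ when $n$ is large compared with $s$.
\end{ex}

\appendix

\section{Comments on Lemma \ref{addition}}\label{sec: addition}

Formulas of this kind are usually stated under restrictions on $a$, $b$, and $j$.
Since we use Lemma \ref{addition} for all $a$ and $b$, we include a proof.

Fix $j$ with $0\leq j\leq n/2$, and let $E$ be the matrix of the orthogonal projection of $\R^{X_j}$ onto $\Harm_j$.
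It is nonzero and invariant under permutations of the ground set, so that
\begin{equation*}
	E(S,S')=\sum_{i=0}^j\alpha_i\binom{|S\cap S'|}{i}\qquad(S,S'\in X_j)
\end{equation*}
for some real numbers $\alpha_0,\dots,\alpha_j$, not all zero.
Let $R\in X_{j-1}$ and $S'\in X_j$, and put $t=|R\cap S'|$.
Then
\begin{align*}
	\sum_{S\in X_j,\ S\supseteq R}\binom{|S\cap S'|}{i}
	&=(n-j+1)\binom{t}{i}+(j-t)\binom{t}{i-1}\\
	&=(n+1-j-i)\binom{t}{i}+(j-i+1)\binom{t}{i-1}.
\end{align*}
The columns of $E$ belong to $\Harm_j$, and $t$ takes each of the values $0,1,\dots,j-1$.
Comparing the coefficients of $\binom{t}{i}$, we obtain
\begin{equation*}
	(n+1-j-i)\alpha_i+(j-i)\alpha_{i+1}=0\qquad(i=0,1,\dots,j-1).
\end{equation*}
By \eqref{difference}, this says that $\alpha_{i+1}=-\alpha_i(\lambda_j-\lambda_i)/(j-i)^2$.
Hence
\begin{equation*}
	\alpha_i=(-1)^{i+j}\kappa_j\,\pi_i(\lambda_j)\,\big((j-i)!\big)^2\qquad(i=0,1,\dots,j)
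\end{equation*}
for some $\kappa_j\neq 0$.

If $f\in\Harm_j$, then $\sum_{S\supseteq R}f(S)=0$ for every set $R$ with $|R|<j$.
Inclusion--exclusion therefore gives
\begin{equation*}
	\sum_{S'\in X_j,\ S'\cap B=\emptyset}f(S')=\sum_{R\subseteq B}(-1)^{|R|}\sum_{S'\in X_j,\ S'\supseteq R}f(S')=(-1)^j\tilde{f}(B).
\end{equation*}
Writing $x=|A\setminus B|$, we conclude that
\begin{align*}
	H_j(A,B)&=(-1)^j\sum_{S\subseteq A}\ \sum_{S'\cap B=\emptyset}E(S,S')\\
	&=(-1)^j\sum_{i=0}^{\min\{x,j\}}\alpha_i\binom{x}{i}\binom{a-i}{j-i}\binom{n-b-i}{j-i}\\
	&=\kappa_j\sum_{i=0}^{\min\{x,j\}}(-1)^i\binom{x}{i}\pi_i(\lambda_j)\,[a-i]_{j-i}\,[n-b-i]_{j-i}.
\end{align*}
Since $\pi_i(\lambda_j)=0$ for $i>j$, the last expression equals $\kappa_j[a]_j[n-b]_j\Gamma_j(A,B)$ by \eqref{Gamma}.

\end{document}
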